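\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\arccot}{arccot}

\begin{document}
\title[The sharp phase for rigidity]{The Sharp Phase for Rigidity and Regularity of the Deformed Hermitian-Yang-Mills Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine the phases at which solutions of the deformed Hermitian-Yang-Mills equation with bounded curvature are rigid, in every dimension $n\geq6$. For each subcritical phase $|\theta|<(n-2)\frac{\pi}{2}$ we construct a $C^{1,1}$ solution on $\CC^n$ which is homogeneous of degree two and has discontinuous curvature. It follows that bounded curvature forces weak solutions to be smooth, and entire weak solutions to have parallel curvature, if and only if $|\theta|\geq(n-2)\frac{\pi}{2}$.
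\end{abstract}
\maketitle

\section{Introduction}

Consider a holomorphic line bundle over a K\"ahler manifold $(X,\omega)$ of complex dimension $n$, with a Hermitian metric written locally as $e^{-u}$. Denote by $\lambda_1,\dots,\lambda_n$ the eigenvalues of the curvature $\ii\partial\bar\partial u$ with respect to $\omega$. The deformed Hermitian-Yang-Mills (dHYM) equation is
\begin{equation}\label{dHYM}
\sum_{i=1}^n\arctan\lambda_i=\theta ,
\end{equation}
where the constant $\theta\in(-\frac{n\pi}{2},\frac{n\pi}{2})$ is the phase. The phase is called subcritical, critical or supercritical according as $|\theta|$ is less than, equal to or greater than $(n-2)\frac\pi2$. We work on flat $\CC^n$, which is where blow-up arguments on $X$ lead.

\begin{defn}
A function $u\in L^1_{loc}(\Omega)$, $\Omega\subset\CC^n$, is a \emph{solution with bounded curvature} if its distributional derivatives $u_{i\bar j}$ belong to $L^\infty(\Omega)$ and \eqref{dHYM} holds almost everywhere.
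\end{defn}

Equation \eqref{dHYM} goes back to Mari\~no-Minasian-Moore-Strominger \cite{MMMS} and Leung-Yau-Zaslow \cite{LYZ}, and is the mirror of the special Lagrangian equation. Its analytic study was begun by Jacob-Yau \cite{JY}.

In \cite{CJY}, Collins-Jacob-Yau established a priori estimates at supercritical phases. Their passage from a curvature bound to higher regularity uses a Liouville theorem on $\CC^n$, which rests on Yuan's observation \cite{Y2} that the level sets of the operator are convex when $|\theta|\geq(n-2)\frac\pi2$. In \cite{FYZ}, Fu-Yau-Zhang extended the existence theory to the critical phase, and pointed to singular solutions below it as the remaining question.

In \cite{HJ}, Han-Jin obtained rigidity with no condition on the phase. On a compact manifold with nonnegative orthogonal bisectional curvature, they proved that a dHYM metric with $-1/C<\lambda_i<C$ has parallel curvature. Their hypothesis gives $\lambda_i\lambda_j>-1$, which makes a Bochner formula positive. These results raise the question whether a curvature bound is enough by itself, and if so at which phases.

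The special Lagrangian equation is the case of \eqref{dHYM} in which $u$ depends only on $\Re z$. For it, Nadirashvili-Vl\u{a}du\c{t} \cite{NV}, Wang-Yuan \cite{WY} and Mooney-Savin \cite{MS} found singular solutions at subcritical phases, all with unbounded Hessian. The bounded case, going back to \cite{Y1}, stayed open until Bhattacharya-Orriols-Skorobogatova \cite{BOS} gave a computer-assisted construction of a non-quadratic homogeneous $C^{1,1}$ solution on $\mathbb R^5$. Their construction uses an odd reflection and needs $\theta=0$. Adding quadratic terms in further variables turns it into singular dHYM metrics with $|\theta|<(n-5)\frac\pi2$, and a rotation of the gradient graph gives some more phases. This leaves open whether rigidity persists for a while below the critical phase.

Our main result shows that, for $n\ge6$, it is lost immediately.

\begin{thm}\label{thm-main}
Let $n\geq6$ and $|\theta|<(n-2)\frac\pi2$. There are a real linear subspace $V\subset\CC^n$ of codimension $6$ and a function $u\in C^{1,1}(\CC^n)$, homogeneous of degree two, such that
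\begin{enumerate}
\item $u$ is real analytic and solves \eqref{dHYM} on $\CC^n\setminus V$;
\item the complex Hessian $\{u_{i\bar j}\}$ has no limit at any point of $V$.
\end{enumerate}
\end{thm}

Together with the convex theory, this gives a complete answer in these dimensions.

\begin{thm}\label{thm-sharp}
Let $n\geq6$ and $|\theta|<\frac{n\pi}{2}$. The following are equivalent.
\begin{enumerate}
\item $|\theta|\geq(n-2)\frac\pi2$.
\item Every solution of \eqref{dHYM} with bounded curvature on an open subset of $\CC^n$ is smooth.
\item Every solution of \eqref{dHYM} with bounded curvature on $\CC^n$ has constant complex Hessian.
\end{enumerate}
\end{thm}

That (1) implies (2) and (3) is essentially known from \cite{CJY,Y2}. The converse implications are new.

The solutions are built on $\CC^3\times\CC^3$. Up to a linear change of coordinates and a Hermitian quadratic form, they are given by $v(z+\bar w)$, where
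\[
v(x)=|x|^2\varphi\big(|x_1^2+x_2^2+x_3^2|/|x|^2\big).
\]
The level sets of $v$ on the sphere form an isoparametric family with four principal curvatures \cite{No}. The use of isoparametric functions to produce nonclassical solutions comes from Nadirashvili-Tkachev-Vl\u{a}du\c{t} \cite{NTV}, and \cite{BOS} combines it with a shooting argument; both use the family with three principal curvatures. Our additional ingredient is to treat the two factors $\CC^3$ differently, a freedom which the special Lagrangian equation does not have. Letting them degenerate in opposite ways, we reach a limit equation that does not depend on $\theta$. A further limit has an explicit solution, and we shoot near it. No numerical computation is needed.

\begin{rem}
For $n\leq2$ there are no subcritical phases. Our construction does not apply when $n=3,4,5$. Also, Theorem \ref{thm-sharp} concerns weak solutions. We do not decide whether our examples are blow-downs of smooth entire solutions, nor whether they occur on closed K\"ahler manifolds.
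\end{rem}

The paper is arranged as follows. Section 2 contains the reduction to an ordinary differential equation and the proof of Theorem \ref{thm-main}. Section 3 contains the proof of Theorem \ref{thm-sharp}.

\section{Singular Solutions at Subcritical Phases}

\subsection{Preliminaries}
For $x,\xi\in\CC^3$ write $x\cdot\xi=\sum x_j\xi_j$. Put $q=x\cdot x$ and $s=|q|/|x|^2\in[0,1]$. For a real function $v$ on $\CC^3$ and $\zeta_1,\zeta_2\in\CC$, consider the $6\times6$ matrices
\[
H=\begin{pmatrix}v_{i\bar j}&v_{ij}\\ v_{\bar i\bar j}&v_{\bar ij}\end{pmatrix},\qquad
Z=\begin{pmatrix}\zeta_1I&0\\0&\zeta_2I\end{pmatrix}.
\]
If $\Im\zeta_1,\Im\zeta_2>0$, we give $\CC^3\times\CC^3$ the flat K\"ahler metric with matrix $\Im Z$, which is the standard one after rescaling the two factors. The function
\begin{equation}\label{u}
u(z,w)=v(z+\bar w)+(\Re\zeta_1)|z|^2+(\Re\zeta_2)|w|^2
\end{equation}
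has complex Hessian $H+\Re Z$. Its eigenvalues with respect to this metric therefore satisfy
\begin{equation}\label{phase}
\det(H+Z)=\det(\Im Z)\prod_{i=1}^6(\lambda_i+\ii).
\end{equation}
In particular $\det(H+Z)\neq0$, and $\sum\arccot\lambda_i=3\pi-\sum\arctan\lambda_i$ is an argument of it.

\begin{prop}\label{prop-det}
Let $\varphi\in C^1[0,1]\cap C^2[0,1)$ and $K=-\varphi_s$. Suppose that $K(0)=0$ and that $(1-s^2)K_s\to0$ as $s\to1$. Then $v=|x|^2\varphi(s)$ is $C^2$ on $\CC^3\setminus\{0\}$. Where $s=0$, the matrix $H$ is block diagonal and both blocks have eigenvalues $\varphi(0),\varphi(0),\varphi(0)-2K_s(0)$. Where $0<s<1$,
\begin{equation}\label{det}
\det(H+Z)=D\big[(D-bS)(D-mS)-(1-s^2)bm(\zeta_1-\zeta_2)^2\big],
\end{equation}
with
\begin{gather*}
b=K/s,\qquad m=(1-s^2)K_s,\qquad S=2\varphi+\zeta_1+\zeta_2,\\
D=(\varphi+sK+\zeta_1)(\varphi+sK+\zeta_2)-K^2.
\end{gather*}
\end{prop}

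\begin{proof}
Multiplying $x$ by a nonzero complex number conjugates $H$ by a unitary matrix commuting with $Z$. So we may take $|x|=1$ and $q=s\in(0,1)$. At such a point the real Hessian of $v$ is
\[
(\varphi+sK)\nabla^2|x|^2-K\nabla^2\Re q-b\,(d\Im q)^2-K_s\,(d\Re q-s\,d|x|^2)^2 .
\]
Put $\xi=x-s\bar x$, and introduce the column vectors $\nu=(x,-\bar x)$ and $\tau=(\xi,\bar\xi)$. Then
\begin{equation}\label{H}
H=H_0-b\,\nu\nu^*-K_s\,\tau\tau^*,\qquad
H_0=\begin{pmatrix}(\varphi+sK)I&-KI\\-KI&(\varphi+sK)I\end{pmatrix}.
\end{equation}
The matrix $M=H_0+Z$ has determinant $D^3$. Since \eqref{det} is polynomial in $\zeta_1,\zeta_2$, we may assume $D\neq0$. From
\[
x\cdot\xi=0,\qquad \bar x\cdot\xi=|\xi|^2=1-s^2,\qquad \xi\cdot\xi=-s(1-s^2)
\]
we get
\begin{gather*}
D\,\nu^*M^{-1}\nu=S,\qquad D\,\tau^*M^{-1}\tau=(1-s^2)S,\\
D\,\nu^*M^{-1}\tau=D\,\tau^*M^{-1}\nu=(1-s^2)(\zeta_2-\zeta_1).
\end{gather*}
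The determinant formula for a rank two perturbation now gives \eqref{det}.

As $s\to1$, the term $K_s\tau\tau^*$ tends to zero because $|\tau|^2=2(1-s^2)$. As $s\to0$, both $b$ and $K_s$ tend to $K_s(0)$, so
\[
H=\varphi(0)I-2K_s(0)\diag(xx^*,\bar x\bar x^*)+o(1),
\]
whatever the argument of $q$. Thus the Hessian of $v$, and likewise its gradient, extends continuously across the submanifolds $\{s=0\}$ and $\{s=1\}$. The remaining assertions follow.
\end{proof}

\subsection{The rescaled equation}
Fix $\theta\in[0,2\pi)$ and put $\sigma=3\pi-\theta\in(\pi,3\pi]$. We use three small positive parameters $\delta,\varepsilon,h$. Let
\[
s=\sqrt\delta\,t,\qquad 0\leq t\leq T=\delta^{-1/2},\qquad \varphi(s)=\delta\,p(t).
\]
A prime denotes $d/dt$. With $k=-p'$ and $a=p+tk$, we have $K=\sqrt\delta\,k$, $\varphi+sK=\delta a$ and
\begin{equation}\label{kin}
a'=tk',\qquad b=k/t,\qquad m=(1-\delta t^2)k'.
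\end{equation}
The initial conditions will always be
\begin{equation}\label{init}
p(0)=1,\qquad k(0)=0,\qquad k'(0)=1 .
\end{equation}
For $\alpha\in(0,\pi)$ we choose
\[
\zeta_1=1/g,\qquad g=h(\cot\alpha-\ii),\qquad \zeta_2=\ii\delta\varepsilon h .
\]
Both $\zeta_j$ lie in the upper half plane, and $\arg\zeta_1=\alpha$. By Proposition \ref{prop-det}, the condition $\sum\arccot\lambda_i=\sigma$ at $s=0$ reads
\begin{equation}\label{alpha}
\begin{split}
\sigma={}&3\alpha+\pi+2\arg(1+\delta g)+\arg\big(1-(2-\delta)g\big)\\
&+2\arctan(\varepsilon h)-\arctan\frac{\delta\varepsilon h}{2-\delta}.
\end{split}
\end{equation}
At $h=0$ this gives $\alpha=(\sigma-\pi)/3\in(0,\pi)$. \emph{This is the only place where we use that the phase is subcritical.} By the implicit function theorem, \eqref{alpha} defines $\alpha$ as an analytic function of $(\delta,\varepsilon,h)$ near the origin, and we make this choice of $\alpha$. Then
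\[
\sigma-3\alpha=\pi+ch+O(h^2),\qquad c=2-3\delta+\varepsilon\,\frac{4-3\delta}{2-\delta}.
\]

Set $G=\delta^{-2}g^3\det(H+Z)$. The number $e^{-\ii\sigma}\det(H+Z)$ is real if and only if
\begin{equation}\label{ode}
\cE_h:=h^{-1}\Im\big(e^{-\ii(\sigma-3\alpha)}G\big)=0 .
\end{equation}
This is the ordinary differential equation that we shall solve.

To compute $G$, note that $gS=1+\delta g(2p+\ii\varepsilon h)$, that $g(\zeta_1-\zeta_2)=1-\ii\delta\varepsilon hg$, and that $gD=\delta d$ with
\[
d=(1+\delta ag)(a+\ii\varepsilon h)-gk^2 .
\]
Since $a=p+t^2b$ and $k^2=t^2b^2$, formula \eqref{det} shows that $\cE_h$ is a polynomial in $(t^2,p,b,m)$ which is affine in $m$. Its coefficients are analytic in $(\delta,\varepsilon,h)$ in a full neighborhood of the origin, so we may also let the parameters vanish. To first order,
\[
G=d\,\big[\delta d^2-(b+m)(1+2\delta pg)\,d+bm(t^2+4pg)\big]+O(h^2).
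\]
Put $\ell=a(b-\delta a)$ and $A=k^2-\delta a^2+\varepsilon$. At $h=0$ the two factors of $G$ equal $a$ and $-(\ell+mp)$. Up to $O(h^2)$, their imaginary parts are $hA$ and $-h(B_0+mB_1)$, where
\[
B_0=(b-2\delta a)A-2\delta pab,\qquad B_1=A+4pb-2\delta pa .
\]
Hence
\begin{equation}\label{E0}
\cE_0=a(B_0+mB_1)-(ca-A)(\ell+mp),
\end{equation}
which no longer involves $\theta$.

\begin{prop}\label{prop-local}
There is $t_0>0$ such that, for $(\delta,\varepsilon,h)$ near the origin, the problem \eqref{init}, \eqref{ode} has a solution $p\in C^2[0,t_0]$ depending continuously on the parameters.
\end{prop}

\begin{proof}
By \eqref{alpha}, $\cE_h$ vanishes at $(t,p,b,m)=(0,1,1,1)$. At this point $\partial_m\cE_h=2$ when $\delta=\varepsilon=h=0$, so we can solve \eqref{ode} for $k'$ nearby. At $t=0$ the function $\cE_h$ is symmetric in $b$ and $m$. The equation therefore takes the form
\[
k'+b=2+N(t^2,p,b),
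\]
where $N$ is analytic in all variables and parameters, and $N=\partial_bN=0$ at $(0,1,1)$. Since $(t^2b)'=t(k'+b)$, it suffices to solve
\[
b(t)=1+t^{-2}\int_0^t r\,N\big(r^2,p(r),b(r)\big)\,dr,\qquad p(t)=1-\int_0^t r\,b(r)\,dr .
\]
On the set $\{b\in C[0,t_0]:|b-1|\leq t_0\}$ we have $N=O(t_0^2)$ and $\partial_bN=O(t_0)$. For small $t_0$ the right-hand side is thus a contraction of this set, uniformly in the parameters.
\end{proof}

From now on, ``the solution'' means this one, continued in $t<T$ as long as the coefficient $\partial_m\cE_h$ is nonzero. On compact intervals it depends continuously on the parameters in $C^2$.

\subsection{The limit equation}
In this subsection $h=0$. Introduce
\begin{gather*}
\beta=\ell+pb=2ab-k^2-\delta a^2,\qquad R=k^2-\delta a^2-\varepsilon,\\
Q=(1-\delta t^2)k^2+\delta p^2,\qquad W=\beta^2+\varepsilon Q,\qquad
y=c-\frac{2A}{a}+\frac{\delta(\beta+\varepsilon)}{b-\delta a}.
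\end{gather*}
We regard all of these as functions of $(t,a,k)$. From $A=\ell-pb+\varepsilon$ one finds
\begin{align*}
B_0&=\ell A/a-\delta a(\beta+\varepsilon),\\
\ell B_1-pB_0&=(\ell-pb)^2+4pb\ell+\varepsilon(\ell-pb+2\delta pa)=W .
\end{align*}
So \eqref{E0} becomes
\begin{equation}\label{limit}
\frac{\ell}{a}\,\cE_0=m\,(W-y\ell p)-y\ell^2 .
\end{equation}
The relations \eqref{kin} alone give $(b-\delta a)'=-(b-m)/t$ and $A'=2tk'(b-\delta a)$. Consequently
\begin{equation}\label{der}
\beta'=-\frac{2a(b-m)}{t},\qquad
y'=-\frac{2tk'(\beta-\varepsilon)}{a^2}-\frac{\delta a^2R\,(b-m)}{t\ell^2}.
\end{equation}

When $\delta=\varepsilon=0$ the solution is explicit. With $j=k^2/4$, it is
\begin{equation}\label{model}
t=k(1+j),\qquad a=(1+j)^2 .
\end{equation}
Indeed, these formulas satisfy \eqref{init} and $a'=tk'$, and they give
\[
\ell=1+j,\quad p=(1+j)(1-3j),\quad m=\frac1{1+3j},\quad \beta=2(1-j),\quad y=\frac{\beta^2}{2\ell^2},
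\]
so that \eqref{limit} vanishes. The coefficient $W-y\ell p=y\ell^2/m$ is positive for $t<4$. It vanishes at $t=4$, where
\begin{equation}\label{values}
k=2,\quad a=4,\quad p=-4,\quad b=\tfrac12,\quad \ell=2,\quad \beta=0,\quad Q=R=4,
\end{equation}
and $m=\frac14$. We next show that, near this degenerate point, the relative size of $\delta$ and $\varepsilon$ decides whether $k'$ stays positive.

We shall work in the region
\[
\cR=\{(t,a,k):\ \tfrac72\leq t\leq T,\ |a-4|\leq\tfrac12,\ |k-2|\leq\tfrac12\}.
\]
For small positive $\delta$ and $\varepsilon$, on $\cR$ we have
\begin{equation}\label{region}
\begin{gathered}
p\leq-\tfrac34,\qquad b-\delta a\geq\sqrt\delta,\qquad W>0,\qquad R\geq1,\\
y=c-\frac{2(k^2+\varepsilon)}{a}+O(\sqrt\delta).
\end{gathered}
\end{equation}
In particular $W-y\ell p>0$ wherever $y\geq0$. Here and in the next proof, $C$ and the constants in $O(\cdot)$ are absolute.

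\begin{prop}\label{prop-pass}
For every sufficiently small $\rho>0$ there is $r>0$ with the following properties. Let $h=0$, $0<\delta,\varepsilon\leq r$, $t_1=4-\rho$ and $t_2=4+\rho$. Then the solution exists on $[0,t_1]$ with $k'>0$, and one of the following holds.
\begin{enumerate}
\item[(i)] It continues past a first zero of $k'$ in $(t_1,t_2)$, where $k'$ changes sign.
\item[(ii)] It exists on $[0,t_2]$ with $k'\geq0$, and $2ab-k^2\leq-\rho/3$ at $t_2$.
\end{enumerate}
From $t_1$ up to that zero, respectively up to $t_2$, we have $y\geq0$ and $|a-4|+|k-2|\leq\frac18$. Moreover:
\begin{enumerate}
\item[(a)] if $\delta\leq\varepsilon$, then \textup{(ii)} holds with $k'>0$ on $[0,t_2]$ and $y(t_2)\geq\rho^2/200$;
\item[(b)] if $\delta$ is fixed and $\varepsilon$ is small enough, then \textup{(i)} holds.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $r\leq\rho^2$ so small that the solution exists on $[0,t_1]$ with $k'>0$, and that $a,k,m$ differ at $t_1$ from their values on \eqref{model} by at most $\rho^2$. Let
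\[
\mu=y\ell^2/W .
\]
By \eqref{limit}, the equation says
\begin{equation}\label{mu}
m\ell=\mu(\ell+mp),\qquad\text{that is,}\qquad m=\frac{\mu\ell}{\ell-\mu p}.
\end{equation}
On \eqref{model} we have $\mu\equiv\frac12$, and $\beta'=-\frac12$ at $t=4$. Thus, by \eqref{mu},
\[
\mu(t_1)=\tfrac12+O(\rho^2),\qquad \beta(t_1)=\tfrac\rho2+O(\rho^2).
\]

Follow the solution in $[t_1,t_2]$ as long as $0\leq\mu\leq1$. Then $0\leq m\leq\mu$ and $0\leq k'\leq2\mu$. So the quantities in \eqref{values} stay within $O(\rho)$ of the values listed there, and $m\leq\frac13+O(\rho)$. The functions $\ell'$, $Q'$, $\varepsilon/W$ and $\beta^2/W$ are bounded. By \eqref{der},
\begin{align*}
\mu'&=\frac{\ell^2y'}{W}+\frac{2\mu\ell'}{\ell}-\frac{\mu(2\beta\beta'+\varepsilon Q')}{W}\\
&=\frac{\beta}{W}\Big[\frac{4a\mu(b-m)}{t}-2tk'(b-\delta a)^2\Big]-\frac{\delta a^2R\,(b-m)}{tW}+O(\mu).
\end{align*}
The two terms in the bracket almost cancel. Multiplying the first form of \eqref{mu} by $b/\ell$ and using $pb=\beta-\ell$, we obtain $\mu(b-m)=mb-\mu m\beta/\ell$. Also
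\[
2ab(1-\delta t^2)-t^2(b-\delta a)^2=\beta+\delta a^2(1-\delta t^2).
\]
So the bracket equals $2\delta a^2m/t+O(\mu|\beta|)$, and
\[
\mu'=-\frac{\delta a^2}{tW}\big[R(b-m)-2m\beta\big]+O(\mu).
\]
Here $a^2/t=4+O(\rho)$, and the last bracket lies between $\frac23-O(\rho)$ and $2+O(\rho)$. For small $\rho$ we conclude that
\begin{equation}\label{key}
-C\mu-\frac{C\delta}{W}\ \leq\ \mu'\ \leq\ C\mu-\frac{\delta}{W}.
\end{equation}

It follows that $\mu\leq\frac12+O(\rho)$, so $\mu$ never reaches $1$. If $\mu$ reaches $0$ before $t_2$, then $\mu'<0$ there and (i) holds. Otherwise the solution exists up to $t_2$, with $0\le m\leq\frac14+O(\rho)$ by \eqref{mu}. Then \eqref{der} gives $-C\le\beta'\leq-\frac12+O(\rho)$, and so
\[
\beta(t_2)\leq-\tfrac\rho2+O(\rho^2).
\]
Since $2ab-k^2=\beta+O(\rho^2)$, this proves (ii).

Suppose $\delta\leq\varepsilon$. Then $\delta/W\leq1$, and \eqref{key} gives $\mu\geq\frac12-O(\rho)\geq\frac13$. Hence $k'>0$, and $y\geq\mu\beta^2/\ell^2\geq\rho^2/200$ at $t_2$. This is (a).

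Finally, suppose that (ii) holds. Then $\beta$ vanishes at some $t_*\in(t_1,t_2)$, and $W\leq C((t-t_*)^2+\varepsilon)$. Integrating \eqref{key}, we get
\[
0\leq\mu(t_2)\leq1-\frac{\delta}{C}\int_0^\rho\frac{dt}{t^2+\varepsilon}.
\]
For fixed $\delta$ this fails when $\varepsilon$ is small, which proves (b).
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}
We now return to $h>0$ and shoot in the parameter $\varepsilon$.

\begin{prop}\label{prop-global}
There are $\delta,\varepsilon,h>0$ for which the solution exists on $[0,T)$, $k'>0$ there, $a$ and $k$ are bounded, and $m\to0$ as $t\to T$.
\end{prop}

\begin{proof}
Fix $\rho$ and $r$ as in Proposition \ref{prop-pass}, and put $\varepsilon_1=r$ and $\gamma=10^{-4}\rho^2$. Fix $\delta\leq r$ so small that the error term $O(\sqrt\delta)$ in \eqref{region} is at most $\gamma/2$ in absolute value. Then fix $\varepsilon_0\in(0,\varepsilon_1)$ as in part (b) of that proposition. The parameter $\varepsilon$ ranges over $J=[\varepsilon_0,\varepsilon_1]$, and $h$ is chosen last.

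\emph{Step 1: the equation on $\cR$.}
Choose $y_0\in(0,\gamma)$ such that $W-y\ell p>0$ on the compact set
\[
\cR'=\{(t,a,k,\varepsilon)\in\cR\times J:\ y\geq-y_0\}.
\]
Recall that $\cE_h$ is affine in $m$. For small $h$, equation \eqref{ode} is therefore equivalent on $\cR'$ to
\[
(1-\delta t^2)k'=f_h(t,a,k,\varepsilon),\qquad a'=tk',
\]
where $f_h$ is smooth up to $t=T$. As $h\to0$, it converges in $C^1$ to $f_0=y\ell^2/(W-y\ell p)$. Putting $k'=m=0$ in \eqref{der} shows that the partial derivative $\partial_ty$ is negative on $\cR$. Thus $\partial_tf_0<0$ where $f_0=0$. By compactness there is $c_1>0$ such that, for all small $h$,
\begin{equation}\label{fh}
\begin{gathered}
f_h<0\ \text{ where } y=-y_0,\qquad f_h\geq c_1\ \text{ where } y\geq y_0,\\
\partial_tf_h<0\ \text{ where } f_h=0 .
\end{gathered}
\end{equation}
So a solution with $k'\geq0$ cannot reach $y=-y_0$. Also $k''<0$ at any zero of $k'$ in $\cR'$, because $a'=k'=0$ there.

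\emph{Step 2: the solution up to $t_2$.}
We use Proposition \ref{prop-pass}, continuous dependence and the compactness of $J$ to fix $h>0$ so small that \eqref{fh} holds and the following is true for every $\varepsilon\in J$. The solution has $k'>0$ on $[0,t_1]$. It then stays in $\cR'$, with $|a-4|+|k-2|\leq\frac14$, until either $k'$ vanishes or $t=t_2$. In the latter case
\begin{equation}\label{t2}
2ab-k^2\leq-\rho/4\quad\text{at }t_2 .
\end{equation}
For $\varepsilon=\varepsilon_0$, the function $k'$ vanishes before $t_2$. For $\varepsilon=\varepsilon_1$, it is positive on $[0,t_2]$ and $y(t_2)\geq\rho^2/300$.

\emph{Step 3: two exits.}
Put $\eta=\rho/16$. We stop the solution at the first $t<T$, if there is one, at which
\[
\text{(A)}\quad k'=0\qquad\text{or}\qquad\text{(B)}\quad t>t_2\ \text{ and }\ a=a(t_2)+\eta .
\]
Between $t_2$ and the stopping time, $a$ increases by at most $\eta$, and $k$ by at most $\eta/4$ since $a'=tk'$. So the solution remains in $\cR'$. If it is never stopped, it exists on $[0,T)$.

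On the same interval, $2ab-k^2=2ak/t-k^2$ exceeds its value at $t_2$ by at most $2\eta$. By \eqref{t2} it is at most $-\rho/8$. Hence
\[
\Big(\frac{k^2+\varepsilon}{a}\Big)'=\frac{2ab-k^2-\varepsilon}{a^2}\,a'\leq-\frac{\rho}{200}\,a',
\]
and \eqref{region} yields
\begin{equation}\label{ylow}
y(t)\geq y(t_2)+\frac{\rho}{100}\big(a(t)-a(t_2)\big)-\gamma .
\end{equation}
At an exit (B) this gives $y\geq\rho^2/1600-2\gamma>y_0$. By \eqref{fh}, $k'>0$ and $a'>0$ there. Thus the two exits cannot occur simultaneously, and both are transversal. The sets $J_A,J_B\subset J$ of parameters leading to them are therefore disjoint and relatively open.

By Step 2, $\varepsilon_0\in J_A$. For $\varepsilon=\varepsilon_1$, inequality \eqref{ylow} gives $y\geq y_0$ for $t\geq t_2$, so $k'\geq c_1/(1-\delta t^2)$. This excludes (A). It also forces (B), because the right-hand side is not integrable up to $T$. Hence $\varepsilon_1\in J_B$.

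Since $J$ is connected, some $\varepsilon\in J$ lies in neither set. Its solution exists on $[0,T)$ with $k'>0$, and $a,k$ increase to finite limits. Then $m=f_h$ has a nonnegative limit at $T$. This limit is zero, for otherwise $k'=m/(1-\delta t^2)$ would not be integrable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
First let $n=6$ and $\theta\in[0,2\pi)$. The solution in Proposition \ref{prop-global} defines a function $\varphi$ satisfying the hypotheses of Proposition \ref{prop-det}. So $v$ is $C^2$ away from the origin. Being homogeneous of degree two, it belongs to $C^{1,1}(\CC^3)$. Define $u$ by \eqref{u} and let $V=\{z+\bar w=0\}$.

The function $\sum\arccot\lambda_i$ is continuous on the connected set $\CC^6\setminus V$. By \eqref{phase} and \eqref{ode} it takes values in $\sigma+\pi\mathbb Z$, and by \eqref{alpha} it equals $\sigma$ where $s=0$. Hence it equals $\sigma$ everywhere, which is \eqref{dHYM}. As a $C^2$ solution of an analytic elliptic equation, $u$ is real analytic off $V$.

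The matrix $H$ is homogeneous of degree zero in $x=z+\bar w$, and it is not constant. Indeed, its off-diagonal block vanishes where $s=0$. Where $0<s<1$ we have $K>0$, and \eqref{H} shows that this block is an invertible $3\times3$ matrix plus a matrix of rank at most two, hence nonzero. So the complex Hessian of $u$ has no limit at any point of $V$. Rescaling $z$ and $w$ makes the background metric Euclidean. Negative phases are obtained by replacing $u$ with $-u$.

Now let $n>6$ and $|\theta|<(n-2)\frac\pi2$. Take a solution $u_6$ on $\CC^6$ as above, with phase $4\theta/(n-2)\in(-2\pi,2\pi)$. Then
\[
u=u_6(z_1,\dots,z_6)+\tan\Big(\frac{\theta}{n-2}\Big)\sum_{j=7}^n|z_j|^2
\]
has phase $\theta$ and all the required properties.
\end{proof}

\begin{rem}
By Euler's identity, these functions also satisfy almost everywhere the self-shrinker equation of the line bundle mean curvature flow,
\[
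\sum_{i=1}^n\arctan\lambda_i-\theta=\tfrac12\big(\langle z,\partial u\rangle+\langle\bar z,\bar\partial u\rangle\big)-u .
\]
Han-Jin \cite{HJ} proved that smooth entire solutions of this equation are quadratic. For $n\geq6$, smoothness cannot be weakened to $C^{1,1}$ in their theorem, however close the phase is to the critical value from below.
\end{rem}

\section{The Sharp Range of Phases}

We now prove Theorem \ref{thm-sharp}. For the positive direction we include the known reduction to the real Evans-Krylov theorem, as used in \cite{W,CJY}.

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
By Theorem \ref{thm-main}, each of (2) and (3) implies (1). Assume (1), and without loss of generality $\theta\geq(n-2)\frac\pi2$. Let $u$ be a solution on the ball $B_2$ with $|\lambda_i|\leq\Lambda$.

The set $\{\lambda:\sum\arctan\lambda_i\geq\theta\}$ is convex \cite[Lemma 2.1]{Y2}, and hence so is the corresponding set of Hermitian matrices \cite{Da}. Let $\mathcal K$ be the compact set of Hermitian matrices with phase $\theta$ and eigenvalues in $[-\Lambda,\Lambda]$. Define
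\[
F(P)=\min_{B\in\mathcal K}\operatorname{tr}\big((I+B^2)^{-1}(P-B)\big).
\]
Since $(I+B^2)^{-1}$ is the gradient of the phase at $B$, convexity shows that $F=0$ on $\mathcal K$. As an operator on real Hessians, $F(u_{i\bar j})$ is concave and uniformly elliptic, with constants depending only on $n$ and $\Lambda$. The Laplacian of $u$ is bounded, so $u\in W^{2,p}_{loc}$ for every $p<\infty$. Being a strong solution of $F(u_{i\bar j})=0$, the function $u$ is also a viscosity solution \cite{L}.

After subtracting a pluriharmonic function, we may assume $|u|\leq C(n,\Lambda)$ on $B_1$. To see this, write $u=u_1+u_2$, where $u_1$ is the Newtonian potential of $\Delta u$ on $B_2$. Then $u_1$ is bounded in $L^\infty\cap W^{2,2}(B_2)$. The form $\partial\bar\partial u_2$ has harmonic coefficients bounded in $L^2$, so it is bounded in every $C^j(B_{3/2})$. By the $\partial\bar\partial$-lemma it has a potential bounded by $C(n,\Lambda)$ on $B_1$.

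The Evans-Krylov theorem \cite[Theorem 6.6]{CC} states that viscosity solutions of concave uniformly elliptic equations are $C^{2,\kappa}$ in the interior for some $\kappa>0$, with an estimate in terms of their supremum. It gives
\[
[u_{i\bar j}]_{C^\kappa(B_{1/2})}\leq C(n,\Lambda).
\]
Schauder theory applied to \eqref{dHYM} now yields (2). If $u$ is entire, we apply this estimate to $r^{-2}u(rz)$ and get $[u_{i\bar j}]_{C^\kappa(B_{r/2})}\leq Cr^{-\kappa}$. Letting $r\to\infty$ proves (3).
\end{proof}

\end{document}
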